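# PGL(N)-invariant generating PDEs: Lagrangian multiform structure and equivalence with the Gel'fand–Dikii hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ we construct a $\mathrm{PGL}(N)$-invariant Lagrangian system of PDEs whose independent variables are lattice parameters. For $N=2$ and $N=3$ it reduces to the generating PDEs of the KdV and Boussinesq hierarchies. We prove that its Lagrangian defines a 2-form whose exterior derivative has a double zero on solutions. For $N=3$ this settles a conjecture of Nijhoff, Peng, Zhang and Zhang. We then prove that the system generates the hierarchy in a strict sense. With its two parameters fixed, the Miwa substitution is a bijection between normalised formal solutions of the projective Gel'fand–Dikii hierarchy and formal solutions of the system with prescribed leading terms.

**Keywords:** generating PDE; projective invariance; Lagrangian multiform; Gel'fand–Dikii hierarchy; Miwa variables

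## 1. Introduction

Miwa's change of variables [11] replaces the infinitely many times of a soliton hierarchy by pairs consisting of a lattice variable and a lattice parameter. Shifting the lattice variables leads to difference equations. Differentiating with respect to the lattice parameters leads to non-autonomous PDEs, called *generating PDEs*.

The model case is the $\mathrm{PGL}(2)$-invariant equation of Nijhoff, Hone and Joshi [2], which yields the KdV hierarchy on expansion. Its Lagrangian is one of the first examples of a *Lagrangian multiform*: Lobb and Nijhoff [5] found that it satisfies a closure relation under one of two supplementary equations. Tongas and Nijhoff [3, 4] obtained a Boussinesq (BSQ) analogue and related it to the Ernst equations. Recently Nijhoff, Peng, Zhang and Zhang [1] derived its projective form from third-order spectral problems, as a $\mathrm{PGL}(3)$-invariant Lagrangian system for the inhomogeneous coordinates of the eigenfunctions.

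Four questions are left open in [1]. The extension to rank $N$ is proposed, the multiform property is conjectured, and the generation of the hierarchy is expected but not verified. Finally, an inversion of the independent variables relating [1] to [3] is observed but not explained. Multiforms are known for neighbouring systems, including the lattice Gel'fand–Dikii (GD) hierarchy [6], the Darboux system [7], and the generating PDEs of the Landau–Lifschitz and Krichever–Novikov hierarchies [8]. These results do not address the four questions.

This paper answers them in every rank. The main results are as follows.

- **A generating system for all $N$** (Section 2). It has a quartic Lagrangian that is $\mathrm{PGL}(N)$-invariant up to an exact form. A Bäcklund transformation explains the inversion (Proposition 2.4).
- **The multiform structure** (Theorems 3.1 and 3.3). The case $N=3$ is the conjecture of [1] (Corollary 3.4). An example shows that the two-dimensional Euler–Lagrange equations alone do not imply closure.
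- **Equivalence with the hierarchy** (Theorem 4.2). At one fixed pair of parameters, every formal solution with the leading terms of the vacuum comes from exactly one solution of the hierarchy. The derivations in [2, 3] supply the higher times from outside. To our knowledge, this converse is new even for KdV and BSQ.

Several ingredients are borrowed. For $N=3$, the first-order system (2.6) and its rank-one Lax pair are due to Tongas and Nijhoff [3]. Our Lagrangian was suggested by the Zakharov–Mikhailov action [9], whose autonomous multiform is given in [10]. The dressing construction in Section 4.2 is standard [12, 13], and we prove the version we need.

Section 2 introduces the system, Section 3 treats the multiform, and Section 4 treats the hierarchy. The linear lemma behind the converse is proved in Appendix A.

## 2. The PGL(N)-invariant generating system

**Notation convention.** We work locally over $\mathbb C$. The independent variables $x_i$ take pairwise distinct values, and each carries a constant $n_i\neq0$. The fields are $z\in\mathbb C^{N-1}$ and $q_{ij}=-q_{ji}\in\mathbb C^{N-1}$, paired by a dot. We write $z_i=\partial_iz$, $z_{ij}=\partial_i\partial_jz$, and so on. Subscripts on other symbols are labels.

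### 2.1 Lagrangian and projective invariance

For $i\ne j$ put

$$\xi_{ij}=n_i+q_{ij}\cdot z_i,\qquad \gamma_{ij}=\frac{\xi_{ji}}{x_j-x_i},\tag{2.1}$$

$$\mathcal L_{ij}=q_{ij}\cdot z_{ij}+\frac{\xi_{ij}\,\xi_{ji}}{x_i-x_j},\qquad \mathcal L=\sum_{i<j}\mathcal L_{ij}\,dx_i\wedge dx_j .\tag{2.2}$$

Note that $\mathcal L_{ji}=-\mathcal L_{ij}$. Varying $q_{ij}$ and $z$ in $\mathcal L_{ij}$ gives a Laplace equation and its adjoint:

$$E_{ij}:=z_{ij}-\gamma_{ij}z_i-\gamma_{ji}z_j=0,\tag{2.3a}$$

$$\partial_i\partial_jq_{ij}+\partial_i(\gamma_{ij}q_{ij})+\partial_j(\gamma_{ji}q_{ij})=0.\tag{2.3b}$$

We call (2.3), with $(i,j)=(1,2)$ and $q=q_{12}$, the *generating PDE of rank $N$*.

Introduce the row $\Phi=(z,1)$ and the columns $Q_{ij}=(q_{ij},\,x_i-x_j-z\cdot q_{ij})^\intercal$. A matrix $M\in\mathrm{GL}(N)$ acts by

$$\Phi\mapsto e^{\ell}\,\Phi M,\qquad Q_{ij}\mapsto e^{-\ell}M^{-1}Q_{ij},$$

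where $\ell$ is chosen to keep the last entry of $\Phi$ equal to $1$. This preserves the relation $\Phi Q_{ij}=x_i-x_j$ and extends the projective action on $z$.

**Proposition 2.1.** *This action changes $\mathcal L$ by the exact form $d\sum_i(n_i\ell-x_i\partial_i\ell)\,dx_i$. Hence (2.3) is $\mathrm{PGL}(N)$-invariant.*

*Proof.* We have $\xi_{ij}=n_i+(\partial_i\Phi)Q_{ij}$ and $q_{ij}\cdot z_{ij}=(\partial_i\partial_j\Phi)Q_{ij}$. Thus $\xi_{ij}$ increases by $(x_i-x_j)\partial_i\ell$, and $q_{ij}\cdot z_{ij}$ increases by

$$(n_j-\xi_{ji})\partial_i\ell+(\xi_{ij}-n_i)\partial_j\ell+(x_i-x_j)(\partial_i\partial_j\ell+\partial_i\ell\,\partial_j\ell).$$

The total change of $\mathcal L_{ij}$ is $n_j\partial_i\ell-n_i\partial_j\ell+(x_i-x_j)\partial_i\partial_j\ell$. ∎

### 2.2 The KdV and BSQ cases

For $N\le3$, equation (2.3a) generically determines $q$, which can then be eliminated from the Lagrangian. For $N=2$ this gives

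$$2\mathcal L_{12}=\frac{(x_1-x_2)z_{12}^2}{2z_1z_2}+\frac{n_2^2\,z_1/z_2+n_1^2\,z_2/z_1}{2(x_1-x_2)}+\frac{n_1n_2}{x_1-x_2}+n_2\partial_1\log z_2-n_1\partial_2\log z_1 .$$

The last three terms are null, and the first two form the Lagrangian of [2, 5].

For $N=3$ and $|z_1,z_2|\ne0$ it gives

$$\mathcal L_{12}=(x_1-x_2)\gamma_{12}\gamma_{21}-n_1\gamma_{12}+n_2\gamma_{21},\qquad \gamma_{12}=-\frac{|z_2,z_{12}|}{|z_1,z_2|},\quad\gamma_{21}=\frac{|z_1,z_{12}|}{|z_1,z_2|}.\tag{2.4}$$

This is minus the Lagrangian of [3]. With $(x_1,x_2,n_1,n_2)=(1/s,1/t,n,m)$, the form $-\mathcal L_{12}\,dx_1\wedge dx_2$ becomes

$$\left(\frac n{s^2}\frac{|z_t,z_{st}|}{|z_s,z_t|}+\frac m{t^2}\frac{|z_s,z_{st}|}{|z_s,z_t|}-\frac{s-t}{st}\,\frac{|z_s,z_{st}|\,|z_t,z_{st}|}{|z_s,z_t|^2}\right)ds\wedge dt,\tag{2.5}$$

which is the Lagrangian of [1].

For $N\ge4$ the field $q$ cannot be eliminated in this way. Its remaining $N-3$ components are multipliers that force $z$ to be a conjugate net.

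**Remark 2.2.** By the generating PDE of [1] we mean the Euler–Lagrange equation of (2.5). In the vector form displayed in [1], the terms $|z_t,z_{st}|z_s$ and $|z_s,z_{st}|z_t$ have opposite signs. Differentiating (2.5) with respect to $z_{st}$ shows that their signs should agree.

### 2.3 Lax representation and inversion

In any number of variables, consider the system

$$z_{ij}=\gamma_{ij}z_i+\gamma_{ji}z_j,\qquad \partial_jp_i=\gamma_{ij}(p_j-p_i),\qquad q_{ij}=p_j-p_i\qquad(i\neq j).\tag{2.6}$$

It implies (2.3) for every pair of indices. In two variables it is equivalent to (2.3), since (2.3b) is the integrability condition of

$$dp_1=-(\partial_1q+\gamma_{21}q)\,dx_1+\gamma_{12}\,q\,dx_2 .\tag{2.7}$$

Define columns $a_i=(p_i,1)^\intercal$, rows $b_i=(z_i,\,n_i-p_i\cdot z_i)$ and rank-one matrices $A_i=a_ib_i$. Then $b_ia_j=\xi_{ij}$ and $\operatorname{tr}A_i=n_i$.

**Lemma 2.3.** *System (2.6) holds if and only if the equations*

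$$\partial_i\Psi=\frac{A_i}{x_i-\mu}\,\Psi\tag{2.8}$$

*are compatible for all $\mu$.*

*Proof.* Compatibility means that, for all $i\ne j$,

$$\partial_jA_i=\frac{[A_j,A_i]}{x_j-x_i}=\gamma_{ij}a_jb_i+\gamma_{ji}a_ib_j .$$

The last row of this equation is $\partial_jb_i=\gamma_{ij}b_i+\gamma_{ji}b_j$. Since $b_i\neq0$, the other rows then reduce to $\partial_ja_i=\gamma_{ij}(a_j-a_i)$. These two equations contain (2.6). The only further equation is the last entry of the first one. It follows from (2.6) because $\gamma_{ij}\xi_{ij}+\gamma_{ji}\xi_{ji}=0$. ∎

**Proposition 2.4 (Inversion).** *Let $(z,p_i)$ solve (2.6), and let $\Psi$ be an invertible solution of (2.8) at a fixed $\mu$. Write its last row as $\varphi\,(\hat z,1)$. Then there are $\hat p_i$ such that $(\hat z,\hat p_i)$ solves (2.6) in the variables $y_i=1/(x_i-\mu)$, with the same $n_i$.*

*Proof.* Let $\chi$ be the last row of $\Psi$ and put $c_i=-y_i\Psi^{-1}a_i$. Then $\partial_i\chi=y_ib_i\Psi$. The equations for $a_i$ and $b_i$ above, together with $1+y_j(x_i-x_j)=y_j/y_i$, give

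$$\partial_i\partial_j\chi=\gamma_{ij}\partial_i\chi+\gamma_{ji}\partial_j\chi,\qquad\partial_jc_i=\gamma_{ij}(c_j-c_i).$$

In the derivatives $\hat\partial_i=\partial/\partial y_i$ the same equations hold with coefficients $\tilde\gamma_{ij}=-\gamma_{ij}/y_j^2$. Moreover,

$$\chi c_i=-y_i,\qquad(\hat\partial_j\chi)c_j=n_j,\qquad(\hat\partial_j\chi)c_i=(y_j-y_i)\tilde\gamma_{ij}.$$

Let $c_i'$ consist of the first $N-1$ entries of $c_i$. The form $\sum_jc_j'\,\hat\partial_j\varphi\,dy_j$ is closed by the two differential equations, so it equals $dr$ for some $r$. Put $\hat p_i=\varphi c_i'-r$ and $\hat\gamma_{ij}=\tilde\gamma_{ij}-\hat\partial_j\log\varphi$. The differential equations become (2.6), and the three algebraic relations give

$$(y_j-y_i)\hat\gamma_{ij}=n_j+(\hat p_i-\hat p_j)\cdot\hat\partial_j\hat z ,$$

which is (2.1). ∎

The field of [3] is the potential $z$ in (2.8), while that of [1] is a projectivised eigenfunction. Proposition 2.4 explains why they satisfy the same equation in reciprocal variables.

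## 3. Lagrangian multiform structure

Let there be at least three independent variables. For distinct $i,j,k$, the corresponding coefficient of $d\mathcal L$ is

$$\Box=\partial_k\mathcal L_{ij}+\partial_i\mathcal L_{jk}+\partial_j\mathcal L_{ki}.$$

The *multiform Euler–Lagrange equations* are $\delta d\mathcal L=0$ [8, 14]. They state that the partial derivative of each $\Box$ with respect to each jet variable of the fields vanishes.

### 3.1 The double zero

Write $\sum_{\rm cyc}$ for the sum over cyclic permutations of $i,j,k$, and set

$$\begin{aligned}
C&=q_{ij}+q_{jk}+q_{ki},& F_{ij}&=\partial_kq_{ij}-\gamma_{jk}q_{jk}-\gamma_{ik}q_{ki},\\
\Gamma_i&=\gamma_{ij}\gamma_{jk}+\gamma_{ik}\gamma_{kj}-\gamma_{ij}\gamma_{ik},\qquad& G&=z_{ijk}-\textstyle\sum_{\rm cyc}(\gamma_{ij}\gamma_{jk}+\gamma_{ik}\gamma_{kj})z_i .
\end{aligned}$$

From (2.1) we have

$$q_{jk}\cdot z_i=C\cdot z_i+\xi_{ik}-\xi_{ij},\qquad\xi_{ij}=(x_i-x_j)\gamma_{ji}.\tag{3.1}$$

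**Theorem 3.1.** *For every $N\ge2$, identically in the fields,*

$$\Box=C\cdot G+\sum\nolimits_{\rm cyc}F_{ij}\cdot E_{ij}.\tag{3.2}$$

*Proof.* Since $\mathcal L_{ij}$ has no explicit dependence on $x_k$,

$$\partial_k\mathcal L_{ij}=\partial_kq_{ij}\cdot E_{ij}+q_{ij}\cdot(z_{ijk}-\gamma_{ij}z_{ik}-\gamma_{ji}z_{jk}).$$

Sum cyclically and substitute $z_{ij}=E_{ij}+\gamma_{ij}z_i+\gamma_{ji}z_j$. Collecting the coefficient of each $z_i$ gives

$$\Box=C\cdot z_{ijk}+\sum\nolimits_{\rm cyc}F_{ij}\cdot E_{ij}-\sum\nolimits_{\rm cyc}(\gamma_{ij}\gamma_{ik}\,C+\Gamma_i\,q_{jk})\cdot z_i .$$

By (3.1), this equals the right-hand side of (3.2) minus

$$\sum\nolimits_{\rm cyc}\Gamma_i\big[(x_i-x_k)\gamma_{ki}-(x_i-x_j)\gamma_{ji}\big].$$

The coefficient of $x_i$ in this sum is $\Gamma_i(\gamma_{ki}-\gamma_{ji})-\Gamma_j\gamma_{ij}+\Gamma_k\gamma_{ik}$. Its twelve cubic monomials cancel in pairs. The coefficients of $x_j$ and $x_k$ vanish by cyclic symmetry. ∎

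**Lemma 3.2.** *If $C$, $E_{ij}$, $E_{jk}$ and $E_{ki}$ vanish, then*

$$(x_i-x_j)(\partial_k\gamma_{ij}-\Gamma_i)=F_{ij}\cdot z_j,\qquad(x_i-x_j)\,G=(F_{ij}\cdot z_j)z_i+(F_{ij}\cdot z_i)z_j .$$

*Proof.* Differentiating (2.1) and using $C=E_{jk}=0$, we find

$$(x_i-x_j)\partial_k\gamma_{ij}=F_{ij}\cdot z_j+(\gamma_{ik}-\gamma_{jk})\,q_{ki}\cdot z_j+\gamma_{kj}\,q_{ij}\cdot z_k .$$

By (3.1), the last two terms add up to $(x_i-x_j)\Gamma_i$. Differentiating $E_{ij}=0$ in $x_k$ gives

$$G=(\partial_k\gamma_{ij}-\Gamma_i)z_i+(\partial_k\gamma_{ji}-\Gamma_j)z_j,$$

and the second formula follows from $F_{ji}=-F_{ij}$. ∎

### 3.2 Multiform equations and consistency

**Theorem 3.3.** *The multiform Euler–Lagrange equations of $\mathcal L$ are equivalent to (2.6), and $d\mathcal L=0$ on their solutions. The system is multidimensionally consistent: $z_i$ and $p_i$ may be prescribed as arbitrary analytic functions on the $x_i$-line through a base point. In particular, every local analytic solution of the generating PDE extends to any number of variables.*

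*Proof.* By (3.2), the derivatives of $\Box$ with respect to $z_{ijk}$, $\partial_kq_{ij}$ and $z_{ij}$ are $C$, $E_{ij}$ and $F_{ij}$. Conversely, if all of these vanish, then $G=0$ by Lemma 3.2. Every factor in (3.2) then vanishes, so $\delta d\mathcal L=0$ and $d\mathcal L=0$. The multiform equations are therefore $C=E_{ij}=F_{ij}=0$ for all triples.

These equations follow at once from (2.6). For the converse, note that they give $\partial_k\gamma_{ij}=\Gamma_i$, and hence

$$\partial_k(\gamma_{ij}q_{ij})=\gamma_{ik}(\gamma_{kj}-\gamma_{ij})q_{ij}+\gamma_{ij}(\gamma_{jk}-\gamma_{ik})q_{ik},\tag{3.3}$$

which is symmetric in $j,k$. Since $C=0$, we can write $q_{ij}=p_j-p_i$. Since $F_{ij}=0$, the quantity $\eta_k=\partial_kp_i-\gamma_{ik}q_{ik}$ does not depend on $i\neq k$. By (3.3), the form $\sum_k\eta_kdx_k$ is closed. Subtracting its potential from every $p_i$ yields (2.6).

Now regard (2.6) as a first-order system for the unknowns $z_i$ and $p_i$, which prescribes their derivatives in all directions $j\ne i$. The computation in Lemma 3.2 uses only these equations. It shows that $\partial_k\partial_jz_i$ is the symmetric sum in the definition of $G$, and that $\partial_k\partial_jp_i$ is the symmetric expression (3.3). Thus all cross-derivative conditions hold identically.

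By Darboux's existence theorem [15, Livre III, Ch. I], such a system has a unique local solution with each unknown prescribed along its remaining directions. Finally, $\partial_jz_i=\partial_iz_j$, so $z$ is recovered by a quadrature. ∎

**Corollary 3.4 (The conjecture of [1]).** *Let $N=3$ and assume $|z_i,z_j|\ne0$ for $i\ne j$. The 2-form with components (2.5), whose only field is $z$, is a Lagrangian multiform. Its multiform Euler–Lagrange equations are $C=G=0$, with $q_{ij}$ determined by $E_{ij}=0$. They are equivalent to the consistent system (2.6), and they imply both the generating PDE in every pair of variables and the closure relation.*

*Proof.* The form is $-\mathcal L$ with the $q_{ij}$ eliminated, so (3.2) becomes $\Box=C\cdot G$. Differentiation with respect to $z_{ijk}$ gives $C=0$. The map $z_{ij}\mapsto(\gamma_{ij},\gamma_{ji})\mapsto q_{ij}$ is an affine bijection, so differentiation with respect to $z_{ij}$ then gives $G=0$. Conversely, $C=G=0$ gives $\delta\Box=0$. By Lemma 3.2 and the independence of $z_i$ and $z_j$, it also gives $F_{ij}=0$. Theorem 3.3 now applies. ∎

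**Remark 3.5.** The conjecture has to be read with the multiform equations, because the pairwise equations (2.3) do not imply closure. Take $N=3$ and all $n_i=1$.

First, any $z$ with constant $z_{12}$ that is affine in each of $x_1,x_2$ solves (2.3) where $W=|z_1,z_2|\neq0$. Indeed, $W=w_0+w_1x_1+w_2x_2$ is affine, $\gamma_{12}=w_2/W$ and $\gamma_{21}=w_1/W$. Also

$$q=\frac{|f,\cdot\,|}{W^2},\qquad f=h(x_1)z_1+h(x_2)z_2,\qquad h(x)=w_0+(w_1+w_2)x .$$

Equation (2.3b) becomes $W\partial_1\partial_2f=w_2\partial_1f+w_1\partial_2f$, and both sides equal $2(w_1+w_2)Wz_{12}$.

Consequently $z=(u_1+u_3+u_1u_2u_3,\;u_2+u_3)$, with $u_i=x_i-x_i^0$, solves all three pairwise equations. At $u=0$, however, (2.4) gives

$$\partial_3\mathcal L_{12}+\partial_1\mathcal L_{23}+\partial_2\mathcal L_{31}=-1+2+1\ne0 .$$

## 4. Equivalence with the Gel'fand–Dikii hierarchy

### 4.1 The projective hierarchy and the Miwa map

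Let $R=\mathbb C[[t_1,t_2,\dots]]$ and $\partial=\partial_{t_1}$. Let $Z=(Z^1,\dots,Z^{N-1})\in R^{N-1}$ be such that $\partial Z,\dots,\partial^{N-1}Z$ are independent at $t=0$. There is a unique monic differential operator $L$ of order $N$ that annihilates $1,Z^1,\dots,Z^{N-1}$. The *projective GD hierarchy* is

$$\partial_{t_k}Z=(L^{k/N})_{\ge1}Z,\qquad k\geq1,\tag{4.1}$$

where $(\cdot)_{\geq1}$ keeps the positive powers of $\partial$.

This is the projectivisation of the usual GD flows on the kernel of $\varphi L\varphi^{-1}$, where $\varphi^{-N}=|\partial Z,\dots,\partial^{N-1}Z|$; compare [16]. For $N=3$ and $k=2$ it is the $\mathrm{PGL}(3)$-invariant BSQ system of [1].

A solution of (4.1) is determined by its restriction to the $t_1$-axis. We call it *normalised* if $Z^k=-t_1^k/k!+O(t_1^{k+1})$ on that axis. An affine change of $Z$ always achieves this.

Let $\psi=(\psi_0+\psi_1\zeta+\cdots)\exp(t_1/\zeta)$, with $\psi_0$ invertible, be a formal solution of $L\psi=\zeta^{-N}\psi$. It is unique up to a factor independent of $t_1$. Define $P(\zeta)\in R[[\zeta]]^{N-1}$ by

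$$P(\zeta)\cdot\partial^jZ=-\zeta^N\,\partial^j\psi/\psi,\qquad j=1,\dots,N-1 .\tag{4.2}$$

Put $x_i=\epsilon_i^N$ and $\mathcal O=\mathbb C[[\epsilon_1,\epsilon_2]]$. The *Miwa map* sends $Z$ to

$$z=Z\big|_{t=\tau},\qquad q=\big(P(\epsilon_2)-P(\epsilon_1)\big)\big|_{t=\tau},\qquad\tau_k=-\frac{n_1\epsilon_1^k+n_2\epsilon_2^k}{k}.\tag{4.3}$$

Let $g(u)=(1-\epsilon_1u)^{n_1}(1-\epsilon_2u)^{n_2}$, and let $[u^k]$ extract a Taylor coefficient. The *vacuum* is

$$\bar z^k=-[u^k]\,g(u),\qquad\bar q^k=[u^{N-1-k}]\,\frac{\epsilon_2-\epsilon_1}{(1-\epsilon_1u)(1-\epsilon_2u)\,g(u)} .\tag{4.4}$$

These components are homogeneous of degrees $k$ and $N-k$.

**Definition 4.1.** A pair $z,q\in\mathcal O^{N-1}$ is *admissible* if, for each $k$, the series $z^k-\bar z^k$ and $q^k-\bar q^k$ contain only terms of degree greater than $k$ and $N-k$ respectively.

For such pairs, (2.3) is understood in the field of fractions of $\mathcal O$.

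**Theorem 4.2.** *Let $N\geq2$ and $n_1n_2(n_1+n_2)\neq0$, with $n_1\ne n_2$ if $N=2$. The Miwa map is a bijection from the normalised solutions of the hierarchy (4.1) onto the admissible solutions of the generating PDE (2.3).*

No genericity is assumed, so integer lattice values of $n_1$ and $n_2$ are covered. The proof occupies Sections 4.2–4.4.

### 4.2 Dressing

Let $e_{kl}$ be the matrix units and $\mathbf e=(0,\dots,0,1)$. Put $\mu=\lambda^{-1}=\zeta^N$ and

$$\Lambda=\Lambda_0+\lambda e_{N1},\qquad\Lambda_0=\sum_{k<N}e_{k,k+1},\qquad v(\zeta)=(\zeta^{N-1},\dots,\zeta,1)^\intercal .$$

Then $\Lambda^N=\lambda$ and $\Lambda v=\zeta^{-1}v$. Assign the *weights* $k$, $1$, $N$ and $k-l$ to $t_k$, $\epsilon_i$, $\mu$ and $e_{kl}$ respectively. Thus $\Theta=\exp\sum_kt_k\Lambda^k$ has weight $0$.

Let $\mathcal G$ be the group of matrices over $\mathbb C[[\mu]]$ of the form $1+(\text{positive weight})$. For $S_0\in\mathcal G$ there is a unique factorisation

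$$\Psi=S\,\Theta\,S_0^{-1},\qquad S\in\mathrm{GL}_N(R[[\mu]]),\qquad\Psi=1-\lambda H+O(\lambda^2),\tag{4.5}$$

with $S|_{t=0}=S_0$ and with every Taylor coefficient of $\Psi$ in $t$ polynomial in $\lambda$. It is found order by order in $t$ from the splitting $\mathbb C((\mu))=\lambda\mathbb C[\lambda]\oplus\mathbb C[[\mu]]$. The same argument applies over $\mathcal O$.

The splitting respects weights. Hence $S$ and $\Psi$ differ by terms of positive weight from their values for $S_0=1$, which are

$$\bar S=(\Theta|_{\lambda=0})^{-1},\qquad\bar\Psi=\bar S\,\Theta .$$

**Lemma 4.3.** *The vector $Z=(H_{N1},\dots,H_{N,N-1})$ is a normalised solution of (4.1), and every normalised solution arises in this way. If $Sv(\zeta)$ is proportional to $(p(\zeta),1)^\intercal$, then $P(\zeta)=p(\zeta)-p(0)$.*

*Proof.* Put $f=S_0v$ and $\theta=\sum t_k\zeta^{-k}$, so that $\Psi f=Sv\exp\theta$. We use the following uniqueness principle.

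> (U) Let $\phi$ be a row whose Taylor coefficients in $t$ have entries in $\lambda\mathbb C[\lambda]$. If $\phi f\exp(-\theta)$ contains no negative power of $\zeta$, then $\phi=0$.

Indeed, $\phi f\exp(-\theta)=\phi\Psi^{-1}Sv$. For a row $\rho(\mu)$, the series $\rho v$ is regular in $\zeta$ exactly when $\rho$ is regular in $\mu$. So $\phi\Psi^{-1}$ contains no positive power of $\lambda$, although it contains only such powers.

*The flows.* Let $\chi=\mathbf e\Psi$ and write $\psi=\chi f=K\exp\theta$, where $K=\sum_{j\ge0}\psi_j\partial^{-j}$ and $\psi_0$ is invertible. Put $D_k=(K\partial^kK^{-1})_{\ge1}$. Modulo $R[[\zeta]]\exp\theta$, both $\partial_{t_k}\psi$ and $D_k\psi$ equal $\zeta^{-k}\psi$. Hence (U) gives

$$\partial_{t_k}\chi=D_k\chi,\qquad D_N\chi=\lambda\chi .$$

The second equation gives $D_N\psi=\zeta^{-N}\psi$, so $D_N=K\partial^NK^{-1}$. Its coefficient of $\lambda$ gives $D_NZ=0$. By weights, $Z^k=-t_1^k/k!+O(t_1^{k+1})$ on the $t_1$-axis. Thus $D_N=L$, and the first equation gives (4.1).

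*The formula for $P$.* For $1\le j<N$, apply (U) to $\phi=\mu\,\partial^j\chi+\mathbf e(\partial^jH)\Psi$. Multiplying $\phi=0$ by $f/\psi$ gives

$$-\zeta^N\partial^j\psi/\psi=p(\zeta)\cdot\partial^jZ+\partial^jH_{NN}.$$

The left-hand side vanishes at $\zeta=0$. Comparison with (4.2) gives the formula.

*Every solution occurs.* Given a normalised solution $Z$, restrict it to the $t_1$-axis and choose $\psi$ with $\psi_0(0)=1$. Let $\chi$ be the row solving $L\chi=\lambda\chi$ with the same Cauchy data at $t_1=0$ as $\mathbf e-\lambda(Z,0)$. Its coefficients of $\lambda^0$ and $\lambda^1$ show that $\chi=\mathbf e-\lambda(Z,*)+O(\lambda^2)$.

Comparing Cauchy data gives $\psi=\chi f$ for a column $f(\zeta)$. The normalisation of $Z$ makes this comparison triangular and gives $f_k=\zeta^{N-k}(1+O(\zeta))$. Hence $f=S_0v$ for some $S_0\in\mathcal G$.

Let $\Psi$ be the factor in (4.5) for this $S_0$. On the $t_1$-axis, (U) gives $\chi=\mathbf e\Psi$. The two solutions of (4.1) agree on that axis, so they coincide. ∎

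### 4.3 From the hierarchy to the generating PDE

From now on $\partial_i=\partial/\partial\epsilon_i$. Equations (2.1), (2.3) and (2.6)–(2.8) keep their form, provided $n_i$ is replaced by $Nn_i\epsilon_i^{N-1}$ in $\xi_{ij}$ and $b_i$.

Define a matrix of weight $N-1$ by

$$B(\epsilon)=\sum_{j=0}^{N-1}\epsilon^{N-1-j}\Lambda^{-j}.$$

It is polynomial in $\epsilon$ and $\mu$, and it satisfies

$$(\epsilon-\Lambda^{-1})B(\epsilon)=\epsilon^N-\mu,\qquad B(\epsilon)\big|_{\mu=\epsilon^N}=v(\epsilon)\,(1,\epsilon,\dots,\epsilon^{N-1}).\tag{4.6}$$

At $t=\tau$ we have $\Theta=g(\Lambda)$, so (4.5) gives

$$(\partial_i\Psi)\Psi^{-1}=(\partial_iS)S^{-1}+\frac{n_i\,SB(\epsilon_i)S^{-1}}{\epsilon_i^N-\mu},$$

where the denominator is expanded in powers of $\lambda$. The left-hand side contains only positive powers of $\lambda$. For any power series $F(\mu)$, the quotient $(F(\mu)-F(\epsilon_i^N))/(\epsilon_i^N-\mu)$ contains none. Therefore

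$$\partial_i\Psi=\frac{A_i}{\epsilon_i^N-\mu}\Psi,\qquad A_i=n_i\,SB(\epsilon_i)S^{-1}\big|_{\mu=\epsilon_i^N},\tag{4.7}$$

$$(\epsilon_i^N-\mu)\,\partial_iS=A_iS-n_i\,SB(\epsilon_i).\tag{4.8}$$

By (4.6), $A_i$ has rank one and trace $Nn_i\epsilon_i^{N-1}$, and its image is spanned by $(p(\epsilon_i),1)^\intercal$. The coefficient of $\lambda$ in (4.7) gives $A_i=\partial_iH$, so the last row of $A_i$ begins with $z_i$. Thus $A_i=a_ib_i$ with $p_i=p(\epsilon_i)$. By Lemmas 2.3 and 4.3, the pair (4.3) solves (2.3). Note also that $p_i$ vanishes at $\epsilon=0$, because $S_0v(0)=\mathbf e^\intercal$.

For $S_0=1$ we have $\bar S=g(\Lambda_0)^{-1}$ and $\mathbf e\bar\Psi=\mathbf e\,g(\Lambda)$. Hence

$$z^k=-[u^k]\,g(u),\qquad p_i^k=[u^{N-k}]\,\frac1{(1-\epsilon_iu)\,g(u)},$$

which is the vacuum (4.4). Since $\bar S$ does not depend on $\mu$, formula (4.6) gives $\bar\xi_{12}=n_1(\epsilon_1^N-\epsilon_2^N)/(\epsilon_1-\epsilon_2)$, and similarly for $\bar\xi_{21}$. Therefore

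$$\bar\gamma_{21}=\frac{n_1}{\epsilon_1-\epsilon_2},\qquad\bar\gamma_{12}=-\frac{n_2}{\epsilon_1-\epsilon_2}.\tag{4.9}$$

A general $S_0\in\mathcal G$ adds only terms of positive weight. So the Miwa map takes values in the admissible solutions.

### 4.4 From the generating PDE to the hierarchy

Let $(z,q)$ be an admissible solution.

**Step 1: regularity.** By (2.1), the $\gamma_{ij}$ have at most simple poles, located on the lines $\epsilon_1=\omega\epsilon_2$ with $\omega^N=1$. Fix $\omega$ and write $\gamma_{ij}=h_{ij}/(\epsilon_1-\omega\epsilon_2)$. The simple pole in (2.3a) and the double pole in (2.3b) give, on this line,

$$h_{12}z_1+h_{21}z_2=0,\qquad(h_{12}-\omega h_{21})\,q=0 .$$

Let $\omega\neq1$. Then $q\ne0$ on the line, because $\bar q^{N-1}=\epsilon_2-\epsilon_1$. Hence $h_{12}=\omega h_{21}$ and $h_{21}(\omega z_1+z_2)=0$.

Here $\omega z_1+z_2$ is the derivative of $z$ along the line. If it vanished, then $\bar z^1$ would give $\omega n_1+n_2=0$, which is excluded for $N=2$. For $N\ge3$, the component $\bar z^2$ would also give $\omega^2n_1+n_2=0$, which is impossible. So $h_{12}=h_{21}=0$ on the line, and there is no pole.

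Now let $\omega=1$. By the preceding paragraph $h_{ij}\in\mathcal O$. By admissibility and (4.9), $h_{21}-h_{12}$ takes the value $n_1+n_2\ne0$ at the origin. So $q$ is divisible by $\epsilon_1-\epsilon_2$.

It follows that the closed form (2.7) has coefficients in $\mathcal O$, with the leading terms of the vacuum. Integrate it with $p_1(0)=0$ and put $p_2=p_1+q$. This gives matrices $A_i$ over $\mathcal O$ for which (2.8) is compatible. They differ from the vacuum matrices by terms of weight greater than $N-1$.

**Step 2: solving (4.8).** For $S=\bar S+(\text{positive weight})$ with entries in $\mathcal O[[\mu]]$, put

$$\mathcal B_i=S^{-1}A_iS-(\epsilon_i^N-\mu)S^{-1}\partial_iS .$$

Equation (4.8) says that $\mathcal B_i=n_iB(\epsilon_i)$. Suppose that, for some $\nu\geq1$,

$$\mathcal B_i=n_iB(\epsilon_i)+\delta_i+(\text{higher weight}),$$

where $\delta_i$ is homogeneous of weight $N-1+\nu$. This holds for $S=\bar S$ and $\nu=1$. Define

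$$\nabla_ir=(\epsilon_i^N-\mu)\,\partial_ir-n_i[B(\epsilon_i),r].\tag{4.10}$$

The connection with coefficients $\mathcal B_i/(\epsilon_i^N-\mu)$ is a gauge transform of (2.8), so it is flat. The leading terms of the flatness condition give $\nabla_2\delta_1=\nabla_1\delta_2$.

On $\mu=\epsilon_i^N$ the matrix $\mathcal B_i$ is conjugate to $A_i$. It therefore has rank one and the same trace as $n_iB(\epsilon_i)$. Taking leading terms in the trace and in the $2\times2$ minors shows that, on this locus, $\delta_i$ is traceless and tangent at $B(\epsilon_i)$ to the variety of rank-one matrices.

By Lemma A.1(ii), $\delta_i=\nabla_ir$ for a polynomial matrix $r$ of weight $\nu$. Replacing $S$ by $S(1+r)$ changes $\delta_i$ to $\delta_i-\nabla_ir=0$, so we may increase $\nu$ by one. The iteration converges weight by weight to a solution $S$ of (4.8).

**Step 3: surjectivity.** Put $S_0=S|_{\epsilon=0}\in\mathcal G$ and $\Psi=S\,g(\Lambda)S_0^{-1}$. By (4.8), $\Psi$ solves (2.8), and $\Psi|_{\epsilon=0}=1$. Hence $\Psi\equiv1$ modulo $\lambda$, and its Taylor coefficients are polynomial in $\lambda$.

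By uniqueness, this is the factorisation (4.5) at $t=\tau$. The matrices (4.7) are therefore the given $A_i$. So $(z,q)$ is the Miwa image of the solution $Z$ attached to $S_0$ by Lemma 4.3.

**Step 4: injectivity.** The pair $(z,q)$ determines the $p_i$, by (2.7) and $p_i(0)=0$, and hence determines the $A_i$. Suppose that the solutions attached to $S_0,\tilde S_0\in\mathcal G$ have the same Miwa image. By (4.8), the matrix $T=S^{-1}\tilde S$, taken at $t=\tau$, satisfies $\nabla_1T=\nabla_2T=0$.

Lemma A.1(i), applied in each weight, shows that $T$ is independent of $\epsilon$ and commutes with $\Lambda$. Since $\tilde S_0=S_0T$, the two factorisations (4.5) have the same $\Psi$ for all $t$. They therefore give the same $Z$. This completes the proof of Theorem 4.2. ∎

### 4.5 The BSQ case

For $N=3$ no hypothesis on $q$ is needed. In the variables of [1], $\epsilon_1=s^{-1/3}$ and $\epsilon_2=t^{-1/3}$.

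**Corollary 4.4.** *Let $nm\neq0$ and $n+m\notin\{0,1,2\}$, and put $X=n\epsilon_1+m\epsilon_2$. The substitution $z=Z(\tau)$ is a bijection from the normalised solutions of the $\mathrm{PGL}(3)$-invariant BSQ hierarchy onto the solutions $z\in\mathcal O^2$ of the Euler–Lagrange equation of (2.5) that satisfy*

$$z^1=X+O(\epsilon^2),\qquad z^2=\tfrac12\big(n\epsilon_1^2+m\epsilon_2^2-X^2\big)+O(\epsilon^3).$$

*Proof.* By Theorem 4.2, it suffices to show that the $q$ determined by (2.3a) is admissible. The determinant $W=|z_1,z_2|=nm(\epsilon_2-\epsilon_1)+O(\epsilon^2)$ is a prime element of $\mathcal O$. By Cramer's rule, $W\gamma_{ij}$ and $W^2q$ are power series with the leading terms of the vacuum.

Suppose that $q=r/W^k$ with $k\in\{1,2\}$ and $W\nmid r$. The pole of order $k+2$ in (2.3b) shows that $W$ divides

$$\big(k\,\partial_1W\,\partial_2W-W\gamma_{12}\,\partial_1W-W\gamma_{21}\,\partial_2W\big)\,r .$$

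By (4.9), the bracket equals $n^2m^2(n+m-k)\ne0$ at the origin, a contradiction. Hence $q\in\mathcal O^2$, and its leading terms are $\bar q$. ∎

## 5. Concluding remarks

The Lagrangian (2.2) gives a generating PDE in every rank, with projective invariance and a multiform structure. Its admissible formal solutions correspond bijectively to the normalised solutions of the GD hierarchy. The following questions remain open.

- Theorem 4.2 concerns formal series. We have not studied their convergence, or the parameter values that the theorem excludes.
- For $N\geq4$ our Lagrangian retains the field $q$. We do not know whether a local Lagrangian in $z$ alone exists.
- A real reduction of the case $N=3$ gives the Einstein–Maxwell–Weyl equations [3, 4]. It is natural to expect $N-2$ Maxwell fields in rank $N$.
- Matrices $A_i$ of higher rank should lead to Grassmannian versions of (2.2).

## Appendix A. The linearised problem

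Let $\mathcal M_\nu$ be the space of matrices over $\mathbb C[\epsilon_1,\epsilon_2,\mu]$ of weight $\nu$. The operators (4.10) map $\mathcal M_\nu$ to $\mathcal M_{\nu+N-1}$.

**Lemma A.1.** *Let $n_1n_2\ne0$.*

*(i) If $r\in\mathcal M_\nu$ and $\nabla_1r=\nabla_2r=0$, then $r$ is independent of $\epsilon_1,\epsilon_2$ and commutes with $\Lambda$.*

*(ii) Let $\nu\ge1$, and let $\delta_1,\delta_2\in\mathcal M_{\nu+N-1}$ satisfy $\nabla_2\delta_1=\nabla_1\delta_2$. Suppose that, on $\mu=\epsilon_i^N$, the matrix $\delta_i$ is traceless and tangent at $B(\epsilon_i)$ to the variety of rank-one matrices. Then $\delta_i=\nabla_ir$, $i=1,2$, for some $r\in\mathcal M_\nu$.*

*Proof.* A homogeneous matrix is determined by its value at $\mu=1$. Set $\mu=1$ and use an eigenbasis of $\Lambda^{-1}$, indexed by its eigenvalues, the $N$th roots of unity $\alpha,\beta,\dots$. In this basis $B(\epsilon)$ is diagonal with entries $(\epsilon^N-1)/(\epsilon-\alpha)$. Hence

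$$(\nabla_ir)_{\alpha\beta}=\pi(\epsilon_i)\,\mathcal D_i\,r_{\alpha\beta},$$

where $\pi(\epsilon)=\epsilon^N-1$ and $\mathcal D_i=\partial_i$ if $\alpha=\beta$, while for $\alpha\ne\beta$

$$\pi(\epsilon)=\frac{\epsilon^N-1}{(\epsilon-\alpha)(\epsilon-\beta)},\qquad\mathcal D_i=(\epsilon_i-\alpha)(\epsilon_i-\beta)\,\partial_i-n_i(\alpha-\beta).$$

For $\alpha\neq\beta$, the solutions of $\mathcal D_iy=0$ are the multiples of $\big((\epsilon_i-\alpha)/(\epsilon_i-\beta)\big)^{n_i}$. Since $n_i\ne0$, no nonzero solution is a polynomial. So $\mathcal D_i$ is injective on polynomials. In case (i), $r$ is therefore diagonal and constant at $\mu=1$, which proves (i).

For (ii), let $\epsilon_i=\sigma$ with $\sigma^N=1$. Then $B(\sigma)$ is a nonzero multiple of the $(\sigma,\sigma)$ matrix unit. Tangency gives $(\delta_i)_{\alpha\beta}=0$ for $\alpha,\beta\neq\sigma$, and the trace condition then gives $(\delta_i)_{\sigma\sigma}=0$. Consequently $(\delta_i)_{\alpha\beta}=\pi(\epsilon_i)f_i$ for polynomials $f_i$, and $\mathcal D_2f_1=\mathcal D_1f_2$.

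We claim that $f_i=\mathcal D_iy$ for a polynomial $y$. For $\alpha=\beta$ this is the Poincaré lemma. For $\alpha\ne\beta$, choose a complement $V$ of $\mathcal D_1\mathbb C[\epsilon_1]$ in $\mathbb C[\epsilon_1]$, and write $f_1=\mathcal D_1y+h$ with $h\in V[\epsilon_2]$. Then

$$\mathcal D_2h=\mathcal D_1(f_2-\mathcal D_2y).$$

The two sides lie in complementary subspaces, so both vanish. Injectivity gives $h=0$ and $f_2=\mathcal D_2y$, proving the claim.

We have solved $\nabla_ir=\delta_i$ at $\mu=1$. There the weight survives as a grading modulo $N$, and $\nabla_i$ is homogeneous for this grading. Keep only the part of $r$ of weight $\nu$ modulo $N$, and restore the powers of $\mu$. This gives a solution of weight $\nu$ with entries in $\mathbb C[\epsilon_1,\epsilon_2,\mu^{\pm1}]$.

It remains to exclude negative powers of $\mu$. Suppose that the lowest term of $r$ is $\mu^{-j}r_j$ with $j\geq1$. The coefficient of $\mu^{-j}$ in $\nabla_ir=\delta_i$ is

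$$\epsilon_i^N\partial_ir_j=n_i\big[B(\epsilon_i)|_{\mu=0},\,r_j\big].$$

Let $d$ be the degree of $r_j$ in $\epsilon_i$. The leading coefficient of $B$ is the identity, so the right-hand side has degree at most $N-2+d$. If $d>0$, the left-hand side has degree $N-1+d$. Hence $r_j$ is constant. But every $\mu^{-j}e_{kl}$ has negative weight, contradicting $\nu\ge1$. Thus $r\in\mathcal M_\nu$. ∎
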